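\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,euscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\EuScript{O}}
\newcommand{\D}{\EuScript{D}}
\newcommand{\E}{\EuScript{E}}
\newcommand{\LL}{\EuScript{L}}
\newcommand{\VO}{\mathcal{V}_0}
\newcommand{\Lotimes}{\stackrel{L}{\otimes}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}

\newtheoremstyle{it}{\medskipamount}{\medskipamount}{\itshape}{}%
  {\bfseries}{.}{ }{\thmnumber{#2 }\thmname{#1}}
\newtheoremstyle{rm}{\medskipamount}{\medskipamount}{\normalfont}{}%
  {\bfseries}{.}{ }{\thmnumber{#2 }\thmname{#1}}
\theoremstyle{it}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{stheorem}{Theorem}[section]
\theoremstyle{rm}
\newtheorem{sremark}[stheorem]{Remark}
\newtheorem{sexample}[stheorem]{Example}
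\renewcommand{\thetheorem}{(\thesubsection.\arabic{theorem})}
\renewcommand{\thestheorem}{(\thesection.\arabic{stheorem})}

\title{A direct proof of the logarithmic comparison theorem
for integrable logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a free divisor $D$ of linear jacobian type in a complex
manifold $X$, an integrable connection $\E$ with logarithmic poles
along $D$, and its local system $\LL$ on the complement
$j:X-D\hookrightarrow X$. Calder\'on Moreno and Narv\'aez Macarro
proved that, locally on $X$, the complex
$\Omega_X^\bullet(\log D)(\E(kD))$ computes $Rj_*\LL$ for $k\gg0$ and
$j_!\LL$ for $k\ll0$. We obtain both statements, with their explicit
bounds, from one short argument based on a Koszul complex and a
geometric series. It uses neither duality for $D$-modules nor the
Grothendieck--Deligne comparison theorem.
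\end{abstract}

\section*{Introduction}

A reduced hypersurface $D$ in a complex manifold $X$ of dimension $n$
is {\em free} when the sheaf $\Der(\log D)$ of vector fields tangent
to it is locally free. It is of {\em linear jacobian type} when, for
every reduced local equation $f$, the symmetric algebra of the ideal
$(f,f'_{x_1},\dots,f'_{x_n})$ maps isomorphically onto its Rees
algebra.
\medskip

Our aim is a simpler proof of the following theorem of Calder\'on
Moreno and Narv\'aez Macarro \cite{CN} (Theorem \ref{teo:main} below
includes the bounds on $k$):
\smallskip

Suppose that $D$ is free and of linear jacobian type. Write $j$ for
the inclusion of $U=X-D$ in $X$. Let $\E$ be a vector bundle with an
integrable connection having logarithmic poles along $D$, and let
$\LL$ be its sheaf of horizontal sections on $U$. Then each point of
$D$ has a neighborhood on which, for all large $k$, the natural maps
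$$\Omega_X^\bullet(\log D)(\E(kD))\to Rj_*\LL,\qquad
j_!\LL\to\Omega_X^\bullet(\log D)(\E(-kD))$$
are isomorphisms in the derived category.
\medskip

The normal crossing case goes back to \cite{Del,EV}, and the case of
the trivial connection along a locally quasi-homogeneous free divisor
to \cite{CNM}. The proof in \cite{CN} has four stages. First, $D$ is
shown to be Euler homogeneous and Koszul. Second, Spencer complexes of
Lie--Rinehart algebras give a presentation of the $\D_X$-module
$\E(\star D)$. Third, the duality theory of \cite{CN05} carries this
over to logarithmic de Rham complexes, and exchanges $Rj_*$ and $j_!$.
Fourth, the regularity of $\E(\star D)$ identifies its de Rham complex
with $Rj_*\LL$. This last stage is the Grothendieck--Deligne comparison
theorem, which rests on resolution of singularities \cite{Del} or on
Mebkhout's theory of irregularity \cite{Meb}. The later accounts known
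to us (see \cite{Nar08,Nar15,CMN}) also go through duality and through
the meromorphic de Rham complex.
\medskip

We keep only the computation of symbols which underlies the second
stage. It lets us lift the Bernstein functional equation to a chain map
of logarithmic de Rham complexes {\em whose order is at most the degree
of the Bernstein polynomial}. In the variables $(x,t)$ of the graph
$t=f(x)$, this bound makes a certain operator Fuchsian, and a geometric
series inverts it. Inverting it on Taylor series in $t$ gives the
statement on $j_!$. Inverting it on polar parts of Laurent series gives
the statement on $Rj_*$. Apart from textbook commutative algebra and
complex analysis, and Saito's description of logarithmic forms, the
only result we quote is the existence of the Bernstein polynomial. It
holds for any divisor, and is needed already to state the bounds.
\medskip

Several ideas are borrowed. Lemma \ref{lem:res} is a filtered form of
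\cite{CN}, Th.~(3.1.1). We prove it directly, with the leading
coefficient computation used there and in \cite{Yano}. For the effect
of linearity conditions on functional equations, see also
\cite{Nar08}. The use of the graph is due to Malgrange \cite{Mal}.
Lemma \ref{lem:fuchs} is an elementary instance of the theory of
Fuchsian operators of Baouendi--Goulaouic \cite{BG} and
Laurent--Monteiro Fernandes \cite{LMF}; the latter paper uses such
operators to compare poles with essential singularities. The
integration by parts in Proposition \ref{prop:lift} is a concrete form
of the symmetry of Bernstein polynomials found in \cite{Nar15}. Our
contribution is the lifting with its bound on the order, and the
deduction of the theorem from it.
\medskip

The text is arranged as follows.
\medskip

Section 1 fixes the notation and proves one lemma of commutative
algebra and one of analysis.
\medskip

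Section 2 lifts the Bernstein equation to the logarithmic de Rham
complex.
\medskip

Section 3 proves the theorem.
\medskip

Section 4, on which nothing else depends, recovers the $D$-module form
of the theorem (\cite{CN}, Th.~(3.2.6)).

\section{Notation and preliminary lemmas}

From now on $X,D,U,j,\E,\LL$ satisfy the hypotheses of the theorem
above. We write $\nabla$ for the connection, $r$ for the rank of $\E$,
and $(\E^*,\nabla^*)$ for the dual connection. We fix a point $p\in D$
and, near $p$, coordinates $x_1,\dots,x_n$ and a reduced equation $f$
of $D$. The stalks at $p$ of $\OO_X,\D_X,\E,\E^*$ are written
$\OO,\D,E,E^*$.

The {\em order} of an element of $\D[s]$ always means its total order,
for which $s$ and each $\partial_\nu=\partial/\partial x_\nu$ count as
$1$. The associated graded ring is $R=\OO[\xi_1,\dots,\xi_n,s]$. The
order of a matrix is the largest order of its entries.

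\subsection{Logarithmic de Rham complexes}\label{sec:dR}

Put $K=\Omega_X^\bullet(\log D)(\E)$ and $K^\infty=j_*j^{-1}K$. Near
$p$, the complex $K(kD)=\Omega_X^\bullet(\log D)(\E(kD))$ is the
subcomplex $f^{-k}K$ of $K^\infty$. By Poincar\'e's lemma, $j^{-1}K$
resolves $\LL$. Since $\Delta-D$ is Stein for every small polydisc
$\Delta$, Cartan's Theorem B gives $K^\infty\simeq Rj_*\LL$. Hence, on
an open set $V$:
\begin{enumerate}
\item[(a)] $K(kD)\to Rj_*\LL$ is an isomorphism if and only if
$(K^\infty/K(kD))_y$ is acyclic for all $y\in V\cap D$;
\item[(b)] $j_!\LL\to K(kD)$ is an isomorphism if and only if
$K(kD)_y$ is acyclic for all $y\in V\cap D$.
\end{enumerate}

Near $p$, choose a basis $e_1,\dots,e_r$ of $\E$ and a basis
$\delta_1,\dots,\delta_n$ of $\Der(\log D)$, and write
$\delta_a(f)=\alpha_af$. By \cite{Sai}, the $q$-fold exterior products
of the dual basis $\omega_1,\dots,\omega_n$ form a basis of
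$\Omega_X^q(\log D)$, and $\Omega^n_X(\log D)=f^{-1}\Omega_X^n$. We
thus regard sections of $K^q$ as columns of functions, and
\begin{equation}\label{eq:nabla}
\nabla_s:=\nabla+s\frac{df}{f}\wedge{}
=\sum_{a=1}^n\omega_a\wedge(\delta_a+\alpha_as)
+(\text{a matrix of order }0)
\end{equation}
as a matrix over $\D[s]$. It satisfies $\nabla_s^2=0$ and
$\nabla_sf=f\nabla_{s+1}$.

\subsection{The linear type condition}

Let $\ell_a\in R$ be the symbol of $\delta_a+\alpha_as$. Let
$\varphi:R\to\OO[f^{-1},s]$ be the map of $\OO[s]$-algebras given by
$\varphi(\xi_\nu)=-sf'_{x_\nu}/f$.

\begin{lemma}\label{lem:koszul}
The kernel of $\varphi$ is $(\ell_1,\dots,\ell_n)$, and the Koszul
complex of $\ell_1,\dots,\ell_n$ over $R$ has no homology in positive
degrees.
\end{lemma}

\begin{proof}
For $F$ homogeneous of degree $l$ we have
$\varphi(F)=(s/f)^lF(-f'_{x_1},\dots,-f'_{x_n},f)$. So $\ker\varphi$
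is the ideal of relations of the Rees algebra of
$(f'_{x_1},\dots,f'_{x_n},f)$. By hypothesis it is generated by linear
forms. A form $\sum g_\nu\xi_\nu+gs$ lies in it exactly when
$\sum g_\nu\partial_\nu(f)=gf$, that is, when it is an $\OO$-linear
combination of the $\ell_a$.

The prime ideal $\ker\varphi$ does not contain $f$. Once $f$ is
inverted, it is generated by the $\xi_\nu+sf'_{x_\nu}/f$, so its height
is $n$. In a Cohen--Macaulay ring such as $R$, the Koszul complex of
$n$ generators of an ideal of height $n$ has no homology in positive
degrees (\cite{BH}, 1.6.17 and 2.1.4).
\end{proof}

\subsection{Fuchsian operators}\label{sec:fuchs}

Fix a point $y$ near $p$ and an integer $k$. Let $I$ be one of the sets
$$I^+=\{i\in\ZZ\ |\ i\geq-k\},\qquad I^-=\{i\in\ZZ\ |\ i<-k\}.$$
We denote by $S_I$ the space of series $u=\sum_{i\in I}u_it^i$, with
$u_i\in\OO_{X,y}$, such that all the $u_i$ are holomorphic on one
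polydisc $\Delta$ centered at $y$ and
$$\|u\|_{\Delta,\tau}:=\sum_{i\in I}\tau^i\sup_\Delta|u_i|<\infty
\quad\text{for all small enough }\tau>0.$$
Taylor and Laurent expansions in $t$ give
\begin{equation}\label{eq:S}
S_{I^+}=t^{-k}\OO_{X\times\C,(y,0)},\qquad
S_{I^-}=\varinjlim_\Delta\
\OO(\Delta\times\C^*)/t^{-k}\OO(\Delta\times\C).
\end{equation}
So $\D_{X,y}$, $t$ and $\theta=t\partial_t$ act on $S_I$. Both $t$ and
$\theta$ commute with $\D_{X,y}$, and $\theta t=t(\theta+1)$.

\begin{lemma}\label{lem:fuchs}
Let $b(s)\in\C[s]$ have degree $\mu$ and no root in $I$. Let $B(s)$ be
a square matrix over $\D_{X,y}[s]$ of order at most $\mu$. Then
$b(\theta)-B(\theta)t$ acts bijectively on columns with entries in
$S_I$.
\end{lemma}

\begin{proof}
There is a $c>0$ with $|b(i)|\geq c(1+|i|)^\mu$ for $i\in I$. Hence
$b(\theta)$ is bijective, and it is enough to invert $1-G$, where
$G=b(\theta)^{-1}B(\theta)t$. The operator $G$ sends $vt^{i-1}$ to
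$b(i)^{-1}B(i)v\,t^i$ if $i\in I$, and to $0$ otherwise.

Given a column $u$, choose $\Delta$ as above, of radius $2a$, on which
the coefficients of $B$ are bounded. Let $\Delta'$ be the concentric
polydisc of radius $a$. To estimate $G^Nu$, we shrink the radius by
$a/N$ at each of the $N$ steps. By Cauchy's inequalities, at each step
$\partial^\beta$ has norm at most $\beta!\,(N/a)^{|\beta|}$ for the sup
norms. Since $B$ has order at most $\mu$, the norm of $b(i)^{-1}B(i)$
is at most
$$C\,\frac{(1+|i|+N)^\mu}{(1+|i|)^\mu}
=C\Bigl(1+\frac{N}{1+|i|}\Bigr)^\mu,$$
with $C$ independent of $i$, of $N$ and of the step.

On each term of $u$, the $N$ steps involve $N$ distinct integers $i$.
If these are listed by increasing absolute value, the $l$-th one has
$1+|i|\geq l/2$. Moreover
$\prod_{l=1}^N(1+2N/l)=\binom{3N}{N}\leq8^N$. Therefore
$$\|G^Nu\|_{\Delta',\tau}\leq(8^\mu C\tau)^N\,\|u\|_{\Delta,\tau}.$$
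For all small $\tau$, the series $\sum_NG^Nu$ converges in this norm,
and its sum is a preimage of $u$ under $1-G$. If $u=Gu$, then
$u=G^Nu\to0$, so $u=0$.
\end{proof}

\section{The Bernstein equation on the logarithmic de Rham complex}

The Leibniz rule makes $E[f^{-1},s]f^s$ a left $\D[s]$-module. For each
$e\in E$ there is a nonzero $b(s)\in\C[s]$ with
$b(s)ef^s\in\D[s]\,ef^{s+1}$ (\cite{Kas}, Th.~2.7; see also
\cite{MN}). A common multiple of these polynomials for $e_1,\dots,e_r$
satisfies
\begin{equation}\label{eq:bern}
b(s)\,Ef^s\subset\D[s]\cdot Ef^{s+1}.
\end{equation}
As in \cite{CN}, the monic polynomial of least degree with this
property is denoted by $b_{\E,p}(s)$.

\subsection{A filtered resolution}

Let $W_q$ be the free left $\D[s]$-module of rows whose length is the
rank of $K^q$. The maps $P\mapsto P\nabla_s$ from $W_q$ to $W_{q-1}$
define a complex $W$. Let $e_1^*,\dots,e_r^*$ be the dual basis of
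$E^*$, and put
$$M=\D[s]\cdot E^*f^{-s}\subset E^*[f^{-1},s]f^{-s},$$
$$\varepsilon:W_0\to M,\qquad
\varepsilon(P_1,\dots,P_r)=\sum_cP_c(e_c^*f^{-s}).$$
The map $\varepsilon$ is onto. The rows of $\nabla_s:K^0\to K^1$ are
the operators
$e\mapsto(\delta_a+\alpha_as)(e_c^*(e))-(\nabla^*_{\delta_a}e_c^*)(e)$.
They are killed by $\varepsilon$, because
$(\delta_a+\alpha_as)(e_c^*f^{-s})=(\nabla^*_{\delta_a}e_c^*)f^{-s}$.
So $\varepsilon$ is an augmentation of $W$.

Let $F_lW_q$ consist of the rows of order at most $l-q$. Let $F_lM$
consist of the elements $vf^{-s}\in M$ such that $v$ has degree at most
$l$ in $s$.

\begin{lemma}\label{lem:res}
For every $l$, the sequence
$$0\to F_lW_n\to\cdots\to F_lW_0\xrightarrow{\varepsilon}F_lM\to0$$
is exact. In particular, $W$ is a free resolution of $M$.
\end{lemma}

\begin{proof}
If $P\in\D[s]$ has order $l$ and symbol $\sigma(P)$, the Leibniz rule
gives
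$$P(e_c^*f^{-s})=\bigl(\varphi(\sigma(P))\,e_c^*
+\text{terms of degree}<l\text{ in }s\bigr)f^{-s}.$$
So $\varepsilon$ respects the filtrations, and $\Gr\varepsilon$ is
$\varphi^{\oplus r}:R^r\to\Gr M\subset\OO[f^{-1},s]^r$. By
(\ref{eq:nabla}), $\Gr W$ is the sum of $r$ copies of the Koszul
complex of $\ell_1,\dots,\ell_n$. By Lemma \ref{lem:koszul}, the
augmented graded complex is exact at every $\Gr W_q$. Induction on $l$,
starting from $F_{-1}=0$, gives exactness at every $F_lW_q$.

Finally, write an element of $F_lM$ as $\varepsilon(P)$, with $P$ of
least possible order. If that order exceeded $l$, the symbol of $P$
would be killed by $\Gr\varepsilon$. It would then be the symbol of a
boundary, and subtracting this boundary would lower the order of $P$.
Hence $P\in F_lW_0$.
\end{proof}

\subsection{Lifting the functional equation}

\begin{proposition}\label{prop:lift}
Let $b(s)$ be either $b_{\E^*,p}(-s-1)$ or $b_{\E,p}(s-1)$. On a
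neighborhood $V$ of $p$ there are matrices over $\D_X[s]$,
$$T(s):K^q\to K^q,\qquad H(s),\,H'(s):K^q\to K^{q-1}
\qquad(0\leq q\leq n),$$
such that $T$ has order at most $\deg b$ and
\begin{equation}\label{eq:lift}
\begin{gathered}
\nabla_{s+1}T=T\nabla_s,\\
fT=b(s)+\nabla_sH+H\nabla_s,\qquad
Tf=b(s)+\nabla_{s+1}H'+H'\nabla_{s+1}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Only finitely many operators are involved, so it suffices to find their
germs at $p$. Put $\mu=\deg b$.

Suppose first that $b(s)=b_{\E^*,p}(-s-1)$. Replacing $s$ by $s+1$ in
Lemma \ref{lem:res} gives a filtered free resolution $W'$ of
$M'=\D[s]\cdot E^*f^{-s-1}$. The inclusion $M\subset M'$ lifts to the
chain map $W\to W'$, $P\mapsto Pf$. In the other direction,
(\ref{eq:bern}) for $\E^*$ says that $b(s)M'\subset M$. Since $F$ is
the filtration by the degree in $s$, we have
$b(s)F_lM'\subset F_{l+\mu}M$.

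We lift $\Phi_{-1}=b(s):M'\to M$, by induction on $q$, to linear maps
$\Phi_q:W'_q\to W_q$ which raise the filtration by at most $\mu$. A
basis row $w$ of $W'_q$ lies in $F_qW'_q$, so $\Phi_{q-1}$ sends its
boundary to a cycle in $F_{q+\mu}$. By Lemma \ref{lem:res}, this cycle
is the boundary of an element of $F_{q+\mu}W_q$, which we take as
$\Phi_q(w)$. Thus $\Phi(P)=PT$, where $T$ has order at most $\mu$ and
$\nabla_{s+1}T=T\nabla_s$.

The composites $P\mapsto PfT$ on $W$ and $P\mapsto PTf$ on $W'$ lift
multiplication by $b(s)$ on $M$ and on $M'$. Two lifts of one map to
free resolutions are homotopic. This gives $H$ and $H'$.

For $b(s)=b_{\E,p}(s-1)$ we integrate by parts. Let $K_*$ be the
logarithmic de Rham complex of $\E^*$. The pairings
$$K^q\times K_*^{n-q}\to\Omega_X^n,\qquad
\langle\eta,\zeta\rangle=f\,\eta\wedge\zeta,$$
are perfect, and so define formal adjoints $P^\dagger$ of differential
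operators. In dual bases, one transposes the matrix and replaces each
$g(x,s)\partial^\beta$ by $(-\partial)^\beta g(x,s)$. This reverses
products, preserves orders, and fixes $f$ and $s$. For $\eta\in K^q$
and $\zeta\in K_*^{n-q-1}$, the form $f\eta\wedge\zeta$ is holomorphic
and
$$d(f\,\eta\wedge\zeta)=\langle\nabla_{1-s}\eta,\zeta\rangle
+(-1)^q\langle\eta,\nabla^*_s\zeta\rangle.$$
Hence $(\nabla_s^*)^\dagger=(-1)^{q+1}\nabla_{1-s}$ on $K^q$.

Now apply the first case to $\E^*$. It gives matrices $T_*,H_*,H'_*$
for the polynomial $b_{\E,p}(-s-1)$. Taking adjoints in their three
identities and changing $s$ to $-s$, we obtain (\ref{eq:lift}) for
$b_{\E,p}(s-1)$, with
$$T=T_*(-s)^\dagger,\qquad H=(-1)^qH'_*(-s)^\dagger,\qquad
H'=(-1)^qH_*(-s)^\dagger$$
on $K^q$.
\end{proof}

\section{Main results}

Let $m_p$ and $m_p^*$ be the least integer roots of $b_{\E,p}(s)$ and
$b_{\E^*,p}(s)$. If there is no integer root, we take the value
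$+\infty$.

\begin{stheorem}\label{teo:main}
The point $p$ has an open neighborhood $V$, independent of $k$, on
which the following maps are isomorphisms in the derived category of
sheaves of complex vector spaces:
\begin{enumerate}
\item[1)] $\Omega_X^\bullet(\log D)(\E(kD))\to Rj_*\LL$, for every
$k\geq-m_p-1$;
\item[2)] $j_!\LL\to\Omega_X^\bullet(\log D)(\E(kD))$, for every
$k\leq m_p^*$.
\end{enumerate}
\end{stheorem}

\begin{proof}
Choose $V$ so that Proposition \ref{prop:lift} holds on it for both
polynomials, and let $y\in V\cap D$. With the notation of section
\ref{sec:fuchs}, put
$$\begin{array}{llll}
\text{in case 1):}&I=I^-,&b(s)=b_{\E,p}(s-1),&Q=(K^\infty/K(kD))_y;\\[2pt]
\text{in case 2):}&I=I^+,&b(s)=b_{\E^*,p}(-s-1),&Q=K(kD)_y.
\end{array}$$
For $i\in I$ we have $i-1\leq-k-2<m_p$ in the first case, and
$-i-1\leq k-1<m_p^*$ in the second. So $b$ has no root in $I$. By
section \ref{sec:dR}, we must show that $Q$ is acyclic.

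Restriction to the graph $t=f(x)$ gives, for each small polydisc
$\Delta$ centered at $y$, exact sequences
\begin{gather*}
0\to t^{-k}\OO(\Delta\times\C)\xrightarrow{f-t}
t^{-k}\OO(\Delta\times\C)\to f^{-k}\OO(\Delta)\to0,\\
0\to\OO(\Delta\times\C^*)\xrightarrow{f-t}
\OO(\Delta\times\C^*)\to\OO(\Delta-D)\to0.
\end{gather*}
The second is exact by Theorem B on $\Delta\times\C^*$. The first
embeds in the second, so their quotient is exact. As $f(y)=0$, the
first also holds for germs at $(y,0)$. Let $A^q$ be the space of
columns of the size of $K^q$ with entries in $S_I$. In both cases,
(\ref{eq:S}) now yields an exact sequence
$$0\to(A,\nabla_{\theta+1})\xrightarrow{\ f-t\ }(A,\nabla_\theta)
\xrightarrow{\ t=f\ }Q\to0.$$
Its arrows are chain maps. For the first, this follows from
$\nabla_\theta f=f\nabla_{\theta+1}$ and
$\nabla_\theta t=t\nabla_{\theta+1}$. For the second, it is the chain
rule $\nabla(u(x,f))=(\nabla_\theta u)(x,f)$.

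Substitute $\theta$ for $s$ in (\ref{eq:lift}). Then $T(\theta)$ is a
chain map from $(A,\nabla_\theta)$ to $(A,\nabla_{\theta+1})$, and we
get homotopies of chain maps
$$(f-t)\,T(\theta)\sim b(\theta)-T(\theta-1)\,t,\qquad
T(\theta)\,(f-t)\sim b(\theta)-T(\theta)\,t.$$
Both right hand sides are bijective, by Lemma \ref{lem:fuchs}. So $f-t$
is surjective and injective on cohomology, and $Q$ is acyclic.
\end{proof}

\begin{sremark}
Theorem \ref{teo:main} contains Corollaries (3.2.7) and (3.2.8) of
\cite{CN}, which are stated for $k\geq-m_p$ and for $k<m_p^*$. The one
extra value of $k$ in each range can also be deduced from Theorems
(2.1.1) and (3.2.6) of that paper. If $k$ satisfies the bound at every
$p\in D$, one can take $V=X$. For the statement with $|k|\gg0$, the
polynomial $b_{\E^*,p}(-s-1)$ serves in both cases, and the integration
by parts can be omitted.
\end{sremark}

\begin{sexample}
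Take $X=\C$, $f=x$ and $\E=\OO_X$. Then $\nabla_s=x\partial_x+s$ and
$b_{\E^*,0}(-s-1)=-s$, and (\ref{eq:lift}) holds with $T=\partial_x$
and $H=H'=1$. The operator to invert is $-t(\partial_t+\partial_x)$.
The theorem gives $Rj_*\C_U$ for $k\geq0$ and $j_!\C_U$ for $k\leq-1$.
These complexes are not isomorphic, so neither bound can be improved in
general.
\end{sexample}

\section{Application to $D$-modules}

Let $\VO=\D_X(\log D)$ be the sheaf of differential operators which
preserve all powers of the ideal of $D$. Since $D$ is free, $\Gr\VO$ is
the polynomial ring over $\OO_X$ in the symbols of
$\delta_1,\dots,\delta_n$ (\cite{Cal}, Cor.~2.1.6), and integrable
logarithmic connections are left $\VO$-modules (\cite{Cal},
Cor.~2.2.6). The next statement is Theorem (3.2.6) of \cite{CN}. We
prove it by showing that the complexes stabilize and passing to the
limit, as is done for normal crossings in \cite{WZ}.

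\begin{stheorem}
On a neighborhood of $p$, and for every $k\geq-m_p$, the map
$$\rho_{\E,k}:\D_X\Lotimes_{\VO}\E(kD)\to\E(\star D),\qquad
P\otimes e\mapsto Pe,$$
is an isomorphism in the derived category of left $\D_X$-modules.
\end{stheorem}

\begin{proof}
The matrix $\nabla^*_k$ has entries in $\VO$. Let $Y(k)\subset Z(k)$ be
the complexes of rows over $\VO$ and over $\D_X$ respectively, with
differential $P\mapsto P\nabla_k^*$ and augmentation
$(P_c)\mapsto\sum_cP_c(f^{-k}e_c)\in\E(\star D)$. Filter $Y(k)$ in the
same way as $W$. Its graded complex consists of $r$ copies of the
Koszul complex of the variables of $\Gr\VO$, and so resolves $\OO_X^r$.
Hence $Y(k)$ is a free $\VO$-resolution of $\E(kD)$, and the
augmentation of $Z(k)=\D_X\otimes_{\VO}Y(k)$ represents $\rho_{\E,k}$.

The maps $P\mapsto Pf$ make the $Y(k)$ and the $Z(k)$ into direct
systems, compatibly with the augmentations. The two systems have the
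same limit, because $Pf^l\in\VO$ whenever $P\in\D_X$ has order at most
$l$. So $\varinjlim Z(k)$ resolves $\varinjlim\E(kD)=\E(\star D)$.

Now set $s=k$ in Proposition \ref{prop:lift}, applied to $\E^*$. It
shows that $Z(k)\to Z(k+1)$ is a homotopy equivalence on $V$ as soon as
$b_{\E,p}(-k-1)\neq0$. This holds for all $k\geq-m_p$. For these $k$,
the map from $Z(k)$ to the limit is therefore a quasi-isomorphism.
\end{proof}

\end{document}
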